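\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\FI}{\mathbf{FI}}
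\newcommand{\FIR}{\mathbf{FIR}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fgen}{\mathrm{fg}}
\newcommand{\fp}{\mathrm{fp}}

\title[Semilinear representations of oligomorphic groups]{The semilinear representation theory of oligomorphic groups with least supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagpal and Snowden proved that finitely generated smooth semilinear representations of the infinite symmetric group over $k(\xi_1,\xi_2,\ldots)$ are dual to finitely presented modules over an explicit linear category. We allow any oligomorphic group with least supports, acting smoothly on any field, and determine exactly when this duality holds. It holds over rational function fields for the automorphism groups of random graphs, random hypergraphs and $(\bQ,<)$. For the symmetric group, it holds modulo objects of bounded level over every finitely generated field with non-trivial action. For all of our groups and fields the representation category is locally noetherian, and finitely generated linear representations have finite length.
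\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let the infinite symmetric group $\fS=\bigcup_n\fS_n$ permute the variables of $k(\xi_1,\xi_2,\ldots)$. The main theorem of Nagpal and Snowden \cite[Theorem~1.1]{NS} is a contravariant equivalence between finitely generated smooth semilinear representations of $\fS$ over this field and finitely presented $\FIR^{\op}$-modules. Here $\FIR$ is a version of the category of finite sets and injections with rational functions as coefficients.

Their proof depends on both the group and the field. It uses Cohen's noetherianity theorem for the polynomial ring, which fails for doubly indexed variables, and for variables indexed by the random graph. In this paper we extend the equivalence to a large class of groups and fields, and find its exact limits within that class.

\subsection{The structure of semilinear representations} \label{ss:results}

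Let $G$ be a permutation group on an infinite set $\Omega$. For a finite subset $A$, write $G(A)$ and $G\{A\}$ for its pointwise and setwise stabilizers. Throughout, $G$ is {\bf oligomorphic}, meaning that it has finitely many orbits on each $\Omega^d$. We also assume that it has {\bf least supports}, by which we mean that for all finite $A,B\subset\Omega$:
\begin{enumerate}[(LS1)]
\item every orbit of $G(A)$ on $\Omega\setminus A$ is infinite;
\item $G(A)$ and $G(B)$ generate $G(A\cap B)$.
\end{enumerate}
The group $\fS$ is an example. So is the automorphism group of a {\bf free structure}. We use this term for the Fra\"iss\'e limit of a free amalgamation class in a finite relational language, or of the class of all linearly ordered expansions of such a class. Free structures include the random graph, the Henson graphs, the random hypergraphs, their ordered versions, and $(\bQ,<)$.

Let $K$ be any field with a smooth action of $G$, let $k\subset K$ be a subfield fixed pointwise, and let $\cA$ be the category of smooth $K$-semilinear representations of $G$. If $V$ is a finite dimensional smooth semilinear representation of $G\{S\}$, let $\bI(S,V)$ be its induction to $G$. The following hold with no further hypotheses.
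\begin{enumerate}[(i)]
\item Every finitely generated object of $\cA$ is noetherian (Theorem~\ref{thm:noeth}).
\item If $K=k$, every finitely generated object has finite length. In particular, this holds for the permutation module on $\Omega^d$, in any characteristic (Theorem~\ref{thm:length}).
\item The indecomposable injectives are the injective hulls of the $\bI(S,V)$ with $V$ simple (Proposition~\ref{prop:inj}).
\item These $\bI(S,V)$ give a basis for the Grothendieck group of the category $\cA^{\fgen}$ of finitely generated objects (Proposition~\ref{prop:groth}).
\end{enumerate}

\subsection{The equivalence theorems}

The category $\FIR$ has an evident analog for $(G,K)$, whose objects are the finite subsets of $\Omega$ (see \S\ref{ss:defs}). Let $\cB$ be the category of $\FIR^{\op}$-modules and $\cB^{\fp}$ the subcategory of finitely presented ones. There is a natural contravariant functor $\Phi\colon\cA\to\cB$. Our first theorem varies the group. In it, $\rH^i$ denotes smooth cohomology.

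\begin{theorem} \label{thm:A}
Let $X$ be a smooth $G$-set and let $K=k(\xi_x)_{x\in X}$. Assume that $X$ contains a copy of $\Omega$, or that $k$ has characteristic~$0$. Then $\Phi$ is a contravariant equivalence from $\cA^{\fgen}$ to $\cB^{\fp}$ if and only if $\rH^i(G(S),k)=0$ for all finite $S$ and all $i>0$. This vanishing holds for $\fS$ and for the automorphism group of every free structure.
\end{theorem}

The theorem of \cite{NS} is the case $G=\fS$ and $X=\Omega$. The vanishing condition is a real restriction: the equivalence fails for the circular order (Example~\ref{ex:circle}).

Our second theorem varies the field. We call $K$ {\bf finitely generated} if it is generated over $k$ by finitely many $G$-orbits. Objects of $\cA^{\fgen}$ have a numerical invariant called level (\S\ref{ss:level}), and those of level $<n$ form a Serre subcategory $\cA^{\fgen}_{<n}$, which is zero for $n=0$. Define $\cB_n$ like $\cB$, using only sets with at least $n$ elements.

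\begin{theorem} \label{thm:B}
Let $G=\fS$ and let $K$ be any finitely generated field with non-trivial action. For all sufficiently large $n$:
\begin{enumerate}[(a)]
\item $\cA^{\fgen}/\cA^{\fgen}_{<n}$ is contravariantly equivalent to $\cB_n^{\fp}$.
\item If $\fS$ is replaced by the stabilizer of $n$ points (a copy of $\fS$), then $\Phi$ is a contravariant equivalence from $\cA^{\fgen}$ to $\cB^{\fp}$.
\end{enumerate}
\end{theorem}

One cannot always take $n=0$. For the function field of infinite matrices of rank $r$, the least possible $n$ is $r$ (Example~\ref{ex:rank}). Both theorems follow from Theorem~\ref{thm:main}, which gives a necessary and sufficient condition for the equivalence for every $G$, $K$ and $n$. Theorem~\ref{thm:B} also requires a shift theorem for fields (Theorem~\ref{thm:shift}).

\subsection{Relation to previous work}

The closest work besides \cite{NS} is that of Rovinsky on the symmetric group. He proves (i) for that group and all $K$ \cite{Ro1}. He classifies the injectives when $K$ is the fraction field of an infinite tensor power of a regular extension of $k$ \cite{Ro1,Ro2}. In \cite{Ro3} he introduces a level filtration, proves that morphisms of finitely generated objects split over small open subgroups, and computes some Grothendieck rings. There he also studies the injectives over invariant fields of tori and of subgroups of $\mathrm{PGL}_2$. He finds in these cases that $\bI(S,K)$ is injective for large $S$; Corollary~\ref{cor:large} proves this for all finitely generated fields with non-trivial action. For $K=k$, the duality goes back to Sam--Snowden \cite{SS} for $\fS$ in characteristic~$0$; see \cite{GS} for the ordered setting.

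Camina and Evans \cite{CE} asked whether permutation modules of oligomorphic groups are noetherian, and finite length is asked for in \cite{BFKM} for homogeneous structures in a finite relational language; see \cite{Ev} for a recent account. Yang, Boja\'nczyk and Klin \cite{YBK} prove finite length for free structures with relations of arity at most two, and in characteristic~$0$ for structures with suitable finite approximations. Statement (ii) answers both questions for all groups with least supports, and hence for all permutation groups containing one. We do not settle them in general.

Several tools are adapted from elsewhere. The functors $\Delta_S$ of \S\ref{s:structure} are modeled on the derivative of $\FI$-modules. Proposition~\ref{prop:adj} is an analog of an adjunction of Gan \cite{Ga}, and Proposition~\ref{prop:approx} of a theorem of Djament--Vespa \cite{DV}. Independent fields are a variant of Shelah's independent systems \cite[Ch.~XII]{Sh}. Draisma, Eggermont and Farooq \cite{DEF} prove a shift theorem for $\FI$-algebras generated in width one; Theorem~\ref{thm:shift} is a birational counterpart in arbitrary width. The last, formal, step in the proof of the equivalence follows \cite{NS}.

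\subsection{Notation}

The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$\Aut(S)$] the finite group $G\{S\}/G(S)$
\item[$M_T$] the elements of $M$ with support in $T$
\item[$\cA(U)$] the smooth semilinear representations of an open subgroup $U$
\item[$\cT_S$] the finite dimensional objects of $\cA(G\{S\})$
\item[$\bI(S,V)$] the induction of $V\in\cT_S$ to $G$
\item[$\bJ^S$] the induction of $K$ from $G(S)$ to $G$
\end{description}

\subsection{Outline}

Supports and cohomology are treated in \S\ref{s:basic}, and statements (i)--(iv) in \S\ref{s:structure}. The field theory is in \S\ref{s:fields}. The equivalence theorems are proved in \S\ref{s:fir}.

\section{Basic definitions and results} \label{s:basic}

\subsection{Supports}

A subgroup of $G$ is {\bf open} if it contains some $G(A)$, and an action is {\bf smooth} if its stabilizers are open. By (LS2), for each element $x$ of a smooth $G$-set $X$ there is a least finite set $\supp(x)$ whose pointwise stabilizer fixes $x$. For any $T\subset\Omega$, put $X_T=\{x\in X:\supp(x)\subset T\}$. Thus $X_T=X^{G(T)}$ when $T$ is finite.

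For finite $B$, the action of $G(B)$ on $\Omega\setminus B$ is again oligomorphic with least supports, and the support of $x$ for this group is $\supp(x)\setminus B$. Results about $G$ therefore apply to $G(B)$.

Neumann's lemma \cite{Ne} says that a permutation group with only infinite orbits can move any finite set off any other. With (LS1), it gives the following: \emph{for finite sets $A,C,D$ there is $g\in G(A)$ with $gC\cap D\subset A$.}

\subsection{The category $\cA$}

For an open subgroup $U$, an object of $\cA(U)$ is a $K$-vector space with a smooth additive action of $U$ satisfying $g(cx)=(gc)(gx)$. This is a Grothendieck category, and $\cA=\cA(G)$. Restriction to $U$ has the exact left adjoint $\Ind_UV=\bigoplus_{g\in G/U}gV$, so it preserves injectives. It preserves finite generation too, because $G$ is oligomorphic.

An {\bf embedding} of a finite set $S\subset\Omega$ is the restriction to $S$ of an element of $G$. The object $\bJ^S=\Ind_{G(S)}K$ has a basis $e_\phi$ indexed by embeddings $\phi\colon S\to\Omega$. We have $\Hom(\bJ^S,M)=M_S$, so these objects generate $\cA$.

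\begin{lemma} \label{lem:basic}
For $M\in\cA$ and $T\subset\Omega$, the map $K\otimes_{K_T}M_T\to M$ is injective. If $T$ is cofinite, the functor $M\mapsto M_T$ is exact.
\end{lemma}

\begin{proof}
For the first statement we may assume $T$ is finite. Take a shortest non-trivial relation $\sum c_ix_i=0$ among $K_T$-independent elements of $M_T$, with $c_1=1$. Applying $g-1$ for $g\in G(T)$ shortens it, so all $c_i$ lie in $K_T$, which is absurd.

For the second, left exactness is clear. Let $M\to N$ be surjective and lift $y\in N_T$ to $x\in M$. By Neumann's lemma, some $g\in G(\supp y)$ moves $\supp(x)$ off $\Omega\setminus T$. Then $gx\in M_T$ lifts $y$.
\end{proof}

\subsection{Cohomology}

Let $\rH^i(U,-)=\Ext^i_{\cA(U)}(K,-)$ be the derived functors of $U$-invariants. The forgetful functor to smooth $k$-linear representations has the exact left adjoint $K\otimes_k-$. It therefore preserves injectives, and cohomology may be computed in either category.

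Call $M\in\cA$ {\bf flasque} if for all finite $A\subset B$, with $X=G(A)/G(B)$, the complex
\begin{displaymath}
0\to M_A\to\Map_{G(A)}(X,M)\to\Map_{G(A)}(X^2,M)\to\cdots
\end{displaymath}
is exact; the differential is the usual alternating sum. The next lemma is Cartan's acyclicity criterion from sheaf theory, in our setting.

\begin{lemma} \label{lem:cartan}
Injective objects are flasque, as are filtered colimits of flasque objects. If $M$ is flasque then $\rH^i(G(A),M)=0$ for all finite $A$ and $i>0$.
\end{lemma}

\begin{proof}
The complex is $\Hom_{G(A)}(-,M)$ applied to the exact complex of permutation modules $\cdots\to K\langle X^2\rangle\to K\langle X\rangle\to K\to0$. So injectives are flasque. Since $G$ is oligomorphic, each term is a finite sum of functors $M\mapsto M_C$ with $C$ finite. These commute with filtered colimits: for finite $C'\supset C$, the group $G(C)$ is a finite union of double cosets of $G(C')$, so $G(C)$-invariance of an element of $M_{C'}$ amounts to finitely many equations. This proves the second claim.

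Let $M$ be flasque, and choose an exact sequence $0\to M\to E\to N\to0$ with $E$ injective. Lift $y\in N_A$ to $x\in E_B$, with $B\supset A$ finite. The map $(g,h)\mapsto hx-gx$ is a cocycle in $\Map_{G(A)}(X^2,M)$, so it equals $hm-gm$ for some $m\in M_B$. Then $x-m\in E_A$ lifts $y$. Thus $\rH^1(G(A),M)=0$ for all $A$. It follows that the complexes for $M$, $E$ and $N$ form a short exact sequence, so $N$ is flasque. Now use induction on $i$.
\end{proof}

\begin{proposition} \label{prop:colim}
The functors $\rH^i(G\{S\},-)$ commute with filtered colimits.
\end{proposition}

\begin{proof}
Choose functorial injective resolutions for a filtered system in $\cA$. Their colimit is a flasque resolution of the colimit, so $\rH^i(G,-)$ commutes with filtered colimits. The same then holds for $G(S)$. It holds for $G\{S\}$ by the Hochschild--Serre spectral sequence, since $\Aut(S)$ is finite.
\end{proof}

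\subsection{Free structures}

The first assertion below is essentially known (see \cite{MT} for the unordered case), but we include the short proof.

\begin{proposition} \label{prop:free}
Let $G$ be $\fS$ or the automorphism group of a free structure. Then $G$ is oligomorphic with least supports, and $\rH^i(G(A),k)=0$ for all finite $A$ and $i>0$.
\end{proposition}

\begin{proof}
We use only that isomorphisms of finite substructures extend to $G$, so $\fS$ is the case of the empty language. The language is finite, so $G$ is oligomorphic. Let $B$ and $C$ be finite sets containing $A$. Say that $B$ is \emph{free from $C$ over $A$} if $B\cap C=A$ and no related tuple in $B\cup C$ meets both $B\setminus A$ and $C\setminus A$. In the ordered case this condition is not imposed on the order. Instead we ask that $b>c$ whenever $b\in B\setminus A$ and $c\in C\setminus A$ are not separated by a point of $A$.

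Put $X=G(A)/G(B)$, and let $X(C)$ be the set of cosets $gG(B)$ with $gB$ free from $C$ over $A$. It is non-empty by amalgamation, and a single $G(C)$-orbit by homogeneity. Non-emptiness gives (LS1).

We next show that $H=\langle G(C\cup a),G(C\cup b)\rangle$ equals $G(C)$ for distinct $a,b\notin C$. It is enough to show that $H$ is transitive on $O=G(C)a$. For $u,u'\in O$, write $u\sim u'$ if there is $v$ such that $(u,v)$ and $(u',v)$ both lie in $G(C)(a,b)$. If $u\in Ha$ and $u\sim u'$, then $(u,v)\in H(a,b)$, and so $u'\in Ha$. The pairs $(u,u')\in O^2$ with $C\cup u'$ free from $C\cup u$ over $C$ form one $G(C)$-orbit. Freely amalgamating two copies of $C\cup\{a,b\}$ over $C\cup b$ gives such a pair with $u\sim u'$, so $u\sim u'$ for all of them. Given $u\in O$, choose $u'\in O$ with $C\cup u'$ free from $C\cup\{a,u\}$ over $C$. Then $a\sim u'\sim u$, as required.

This special case implies (LS2). Indeed, for any finite $A$ and $B$, put $D=A\cup B$. Then $\langle G(A),G(B)\rangle$ contains $G(D\setminus T)$ for all $T\subset D\setminus(A\cap B)$: this is clear for $|T|\le1$, and the special case gives the inductive step.

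Finally, return to $X=G(A)/G(B)$ and let $f\in\Map_{G(A)}(X^{p+1},k)$. Given $x_1,\ldots,x_p\in X$, choose a finite $C\supset A$ such that $G(C)$ fixes them, and put
\begin{displaymath}
(hf)(x_1,\ldots,x_p)=f(x,x_1,\ldots,x_p),\qquad x\in X(C).
\end{displaymath}
This is independent of $x$ because $X(C)$ is an orbit, and of $C$ because $X(C')\subset X(C)$ for $C\subset C'$. It is $G(A)$-invariant because $gX(C)=X(gC)$. The usual computation gives $dh+hd=1$. So $k$ is flasque, and Lemma~\ref{lem:cartan} applies.
\end{proof}

\section{The structure of semilinear representations} \label{s:structure}

\subsection{Derivatives}

For $M\in\cA$ and a finite set $S$, define an object of $\cA(G\{S\})$ by
\begin{displaymath}
\Delta_SM=M\Big/\sum_{a\in S}KM_{\Omega\setminus a}.
\end{displaymath}

\begin{proposition} \label{prop:exact}
For $a\notin S$ we have $\Delta_{S\cup a}M=\Delta_a\Delta_SM$, where $\Delta_a$ is formed for the group $G(S)$. The functor $\Delta_S$ is exact.
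\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic} for $G(S)$, the elements of $\Delta_SM$ whose support omits $a$ form the image of $M_{\Omega\setminus a}$. This gives the formula. By the same lemma, $\Delta_a$ is the cokernel of the injection of exact functors $K\otimes_{K_{\Omega\setminus a}}M_{\Omega\setminus a}\to M$. It is thus exact by the snake lemma, and the general case follows by induction.
\end{proof}

\begin{proposition} \label{prop:adj}
Let $G(S)\subset U\subset G\{S\}$ and $V\in\cA(U)$. Composition with the projection $\Ind_UV\to V$ gives an isomorphism
\begin{displaymath}
\Hom_{\cA}(M,\Ind_UV)=\Hom_{\cA(U)}(\Delta_SM,V).
\end{displaymath}
Consequently, $\Ind_U$ preserves injectives, and the same formula holds for all $\Ext^i$.
\end{proposition}

\begin{proof}
A $G$-map $M\to\prod_{g\in G/U}gV$ has the form $x\mapsto(gf(g^{-1}x))_g$ for a unique $U$-map $f\colon M\to V$. We must show that it lands in the direct sum exactly when $f$ factors through $\Delta_SM$. If $f$ factors, only the finitely many cosets with $gS\subset\supp(x)$ contribute. Conversely, suppose $a\in S\setminus\supp(x)$. By (LS1), the elements $g\in G(\supp x)$ represent infinitely many cosets, and the corresponding components are $gf(x)$. So the image of $x$ lies in the direct sum only if $f(x)=0$. The last sentence follows since both adjoints are exact.
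\end{proof}

\begin{lemma} \label{lem:deltaind}
In the above setting, suppose $V$ is finite dimensional and $|T|\ge|S|$. Then projection identifies $\Delta_T\Ind_UV$ with the sum of those $gV$ for which $gS=T$.
\end{lemma}

\begin{proof}
If $gS=T$, the projection to $gV$ factors through $\Delta_T$, by Proposition~\ref{prop:adj} applied to the identity map. If $gS\ne T$, pick $a\in T\setminus gS$. By Neumann's lemma, some element of $G(gS)$ takes a basis of $gV$ to a basis supported in $\Omega\setminus a$. So $gV$ maps to zero in $\Delta_T\Ind_UV$.
\end{proof}

\subsection{Level} \label{ss:level}

The {\bf level} of $M\in\cA^{\fgen}$ is the largest size of a set $S$ with $\Delta_SM\ne0$; the zero object has level $-1$. By Lemma~\ref{lem:deltaind}, $\bJ^S$ has level $|S|$, so the level is always finite.

\begin{lemma} \label{lem:fd}
If $M\in\cA^{\fgen}$ has level $\le|S|$ then $\Delta_SM$ is finite dimensional.
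\end{lemma}

\begin{proof}
By Proposition~\ref{prop:exact}, we may replace $G$ by $G(S)$ and $M$ by $\Delta_SM$, and so assume that $S$ is empty. Thus $M=KM_{\Omega\setminus a}$ for all $a$.

We claim that $M=KM_{\Omega\setminus A}$ for all finite $A$. Suppose this holds for $A$, let $a\notin A$, and let $x\in M_{\Omega\setminus A}$. Write $x=\sum c_jy_j$ with $y_j\in M_{\Omega\setminus a}$. Choose $g\in G(\supp(x)\cup a)$ moving the supports of the $y_j$ off $A$. Then $x=\sum(gc_j)(gy_j)$, and each $gy_j$ is supported off $A\cup a$. The claim follows by induction.

Now let $x\in M$ have support $A$. For a finite set $B$ disjoint from $A$, let $W(B)$ be the $K$-span of $G(B)x$. By the claim, there is such a $B$ for which $x$ is a linear combination of elements of $M_B$, and then $W(B)$ is finite dimensional. Choose $B$ to minimize $\dim W(B)$. For $g\in G(A)$, the space $W(B\cup gB)$ lies in both $W(B)$ and $W(gB)=gW(B)$. By minimality all three coincide. So $W(B)$ is stable under $G(A)$ and $G(B)$, and hence under $G$ by (LS2). Applying this to each generator of $M$ finishes the proof.
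\end{proof}

\begin{proposition} \label{prop:approx}
Let $M\in\cA^{\fgen}$ have level $\le s$. Let $S$ run over representatives for the orbits of $s$-element sets, and let
\begin{displaymath}
\eta\colon M\to\bI_s(M):=\bigoplus_S\bI(S,\Delta_SM)
\end{displaymath}
be adjoint to the identity maps of the $\Delta_SM$. Then $\bI_s(M)$ is finitely generated, and $\Delta_T$ kills $\ker\eta$ and $\coker\eta$ whenever $|T|\ge s$.
\end{proposition}

\begin{proof}
The sum is finite, and $\Delta_SM\in\cT_S$ by Lemma~\ref{lem:fd}. By Lemma~\ref{lem:deltaind}, $\Delta_T\eta$ is an isomorphism for $|T|\ge s$. Now use the exactness of $\Delta_T$.
\end{proof}

\subsection{The noetherian property}

We do not yet know that $\ker\eta$ is finitely generated. To obtain this, we prove a stronger finiteness property by induction on level.

\begin{theorem} \label{thm:noeth}
Every subobject of a finitely generated object of $\cA$ is finitely generated.
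\end{theorem}

\begin{proof}
Call $M$ \emph{small} if $\Ext^i(M,-)$ commutes with filtered colimits for all $i\ge0$. We make three observations.

First, if two terms of a short exact sequence are small then so is the third, by the five lemma. Second, $\bI(S,V)$ is small for $V\in\cT_S$, by Proposition~\ref{prop:colim} and the formula
\begin{displaymath}
\Ext^i(\bI(S,V),-)=\rH^i(G\{S\},V^*\otimes_K-).
\end{displaymath}
Third, if $M$ is finitely generated and $M/N$ is small then $N$ is finitely generated. Indeed, $M/N$ is the colimit of the $M/N'$ over finitely generated $N'\subset N$, so its identity map lifts to some $M/N'$. Then $N/N'$ is a summand of $M/N'$, and is thus finitely generated.

We now show by induction on the level $s$ that every finitely generated $M$ is small. This is trivial for $s=-1$. Otherwise, let $\eta$ be as in Proposition~\ref{prop:approx}. Its cokernel is finitely generated of level $<s$, hence small. Since $\bI_s(M)$ is small, so is the image of $\eta$. By the third observation, $\ker\eta$ is finitely generated. It has level $<s$, so it is small, and therefore $M$ is small.

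If $N\subset M$ is any subobject, then $M/N$ is finitely generated and hence small. So $N$ is finitely generated.
\end{proof}

Thus $\cA^{\fgen}$ is abelian, and the objects of level $<n$ form a Serre subcategory $\cA^{\fgen}_{<n}$.

\begin{theorem} \label{thm:length}
If $K=k$ then every finitely generated object of $\cA$ has finite length.
\end{theorem}

\begin{proof}
A finite dimensional smooth $k$-linear representation of $G(S)$ is trivial. Indeed, its kernel contains $G(B)$ for some finite $B\supset S$, and so contains $G(gB)$ for all $g\in G(S)$. Choose $g$ with $gB\cap B=S$ and apply (LS2).

Let $N_1\supset N_2\supset\cdots$ be a chain in a finitely generated object. We show by descending induction on $s$ that, after discarding finitely many terms, every $N_1/N_i$ has level $<s$. This is clear for large $s$. Suppose every $N_1/N_i$ has level $\le s$, and let $|S|=s$. Then $\Delta_S(N_1/N_i)$ is a finite dimensional quotient of $N_1$, so $G(S)$ acts trivially on it. Its dimension is thus at most the number of generators of $N_1$ over $G(S)$, which is finite by Theorem~\ref{thm:noeth}. These dimensions are non-decreasing in $i$, so they stabilize. There are finitely many orbits of sets $S$, so for some $j$ all $N_j/N_i$ with $i\ge j$ have level $<s$. This completes the induction, and the case $s=0$ says that the chain stabilizes.
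\end{proof}

\subsection{Injectives and the Grothendieck group}

Let $\Lambda$ be the set of pairs $(S,V)$, with $S$ finite and $V\in\cT_S$ simple, up to isomorphism and the action of $G$.

\begin{proposition} \label{prop:inj}
Taking the injective hull of $\bI(S,V)$ gives a bijection from $\Lambda$ to the set of isomorphism classes of indecomposable injectives of $\cA$.
\end{proposition}

\begin{proof}
A non-zero subobject $N$ of $\bI(S,V)$ has $\Delta_SN\ne0$ by Proposition~\ref{prop:adj}, and so $\Delta_SN=V$. By exactness, any two such subobjects intersect non-trivially, so the hull is indecomposable. By Lemma~\ref{lem:deltaind}, $N$ has level $|S|$ and determines the class of $(S,V)$. Two objects with isomorphic hulls share a non-zero subobject, so our map is injective.

Let $E$ be an indecomposable injective, and choose a non-zero finitely generated $M\subset E$ of least level $s$. By minimality, $\eta\colon M\to\bI_s(M)$ is injective. Pick a representative $S$ with $\Delta_SM\neq0$ and a simple $V\subset\Delta_SM$. Then $N=M\cap\bI(S,V)$ has $\Delta_SN=V$, so it is non-zero. Both $E$ and the hull of $\bI(S,V)$ are hulls of $N$.
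\end{proof}

\begin{proposition} \label{prop:groth}
The classes $[\bI(S,V)]$, for $(S,V)\in\Lambda$, are a basis of $\mathrm{K}_0(\cA^{\fgen})$.
\end{proposition}

\begin{proof}
Inclusion and induction define a map
\begin{displaymath}
\mathrm{K}_0(\cA^{\fgen}_{<s})\oplus\bigoplus_S\mathrm{K}_0(\cT_S)\to\mathrm{K}_0(\cA^{\fgen}_{<s+1}),
\end{displaymath}
with $S$ as in Proposition~\ref{prop:approx}. Since $\bI_s$ is exact, the snake lemma shows that the rule $M\mapsto([\ker\eta]-[\coker\eta],([\Delta_SM])_S)$ is additive. It defines an inverse, by Lemma~\ref{lem:deltaind}. Now use induction on $s$ and pass to the union.
\end{proof}

\section{Independent fields and the shift theorem} \label{s:fields}

\subsection{Definitions}

For subfields $P,Q$ of $K$, write $PQ$ for their compositum and $P\cdot Q$ for the subring they generate. Write $P\perp_DQ$ if they are linearly disjoint over a common subfield $D$. We often use the tower property \cite[VIII, Proposition~3.1]{La}: for $D\subset P\subset P'$, we have $P'\perp_DQ$ if and only if $P\perp_DQ$ and $P'\perp_PPQ$.

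A {\bf complex} is a non-empty family $\Gamma$ of finite subsets of $\Omega$ that is closed under taking subsets. Let $K(\Gamma)$ be the compositum of the $K_S$ with $S\in\Gamma$. We say that $K$ is {\bf independent} if
\begin{displaymath}
K(\Gamma)\perp_{K(\Gamma\cap\Gamma')}K(\Gamma')
\end{displaymath}
for all complexes $\Gamma$ and $\Gamma'$. For a finite set $B$, call $\Gamma$ a {\bf $B$-cone} if $S\in\Gamma$ implies $S\cup B\in\Gamma$. Then $K$ is independent for the group $G(B)$ exactly when the displayed condition holds for all $B$-cones. In particular, independence passes from $G$ to $G(B)$.

\begin{example} \label{ex:perm}
For any smooth $G$-set $X$, the field $K=k(\xi_x)_{x\in X}$ is independent. Indeed, the variables on which an element of $K_S$ depends form a finite $G(S)$-stable set. By (LS1), their supports lie in $S$. So $K(\Gamma)$ is generated by the $\xi_x$ with $\supp(x)\in\Gamma$, and the condition is clear.
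\end{example}

\subsection{A cohomology calculation}

We first show that auxiliary points can be removed from certain identities in an independent field.

\begin{lemma} \label{lem:retract}
Suppose $P\perp_DE$, where $E/D$ is a finitely generated field extension. There is a $P$-linear map $\lambda\colon PE\to P$ with $\lambda(1)=1$ such that $\lambda((QE)\cdot(Q'E))\subset Q\cdot Q'$ for all fields $Q,Q'$ between $D$ and $P$.
\end{lemma}

\begin{proof}
Let $t=(t_1,\ldots,t_r)$ be a transcendence basis of $E/D$, and let $e_1=1,e_2,\ldots,e_m$ be a basis of $E$ over $D(t)$. By linear disjointness, $t$ is algebraically independent over $P$, and $QE=\bigoplus_iQ(t)e_i$ for $D\subset Q\subset P$. Embed $P(t)$ in the field $P((t_1))\cdots((t_r))$ of iterated Laurent series, and let $\lambda(\sum f_ie_i)$ be the constant term of $f_1$. For an element of $(QE)\cdot(Q'E)$, the coordinate $f_1$ lies in $Q(t)\cdot Q'(t)$. All of its Laurent coefficients therefore lie in $Q\cdot Q'$.
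\end{proof}

\begin{lemma} \label{lem:remove}
Let $K$ be independent, let $A$ and $S$ be disjoint finite sets, and let $T_j,T'_j$ be subsets of $S$. If $x\in K_S$ lies in $\sum_jK_{A\cup T_j}\cdot K_{A\cup T'_j}$, then it lies in $\sum_jK_{T_j}\cdot K_{T'_j}$.
\end{lemma}

\begin{proof}
List the subsets $R_1,\ldots,R_N$ of $S$ in order of non-decreasing size. For $T\subset S$, let $F^q_T$ be the compositum of $K_T$ and the fields $K_{A\cup R_p}$ with $p\le q$ and $R_p\subset T$. Thus $F^0_T=K_T$ and $F^N_T=K_{A\cup T}$. Put $W^q=\sum_jF^q_{T_j}\cdot F^q_{T'_j}$. It suffices to show that $x\in W^q$ implies $x\in W^{q-1}$ for $q\ge1$.

Put $R=R_q$, $P=F^{q-1}_S$, $D=F^{q-1}_R$ and $E=K_{A\cup R}$. The field $P$ is attached to the complex generated by $S$ and the $A\cup R_p$ with $p<q$. The members of this complex inside $A\cup R$ form the complex generated by $R$ and the $A\cup(R_p\cap R)$ with $p<q$, whose field is $D$. Hence $P\perp_DE$.

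If $T\supset R$ then $D\subset F^{q-1}_T\subset P$ and $F^q_T=F^{q-1}_TE$. Otherwise $F^q_T=F^{q-1}_T\subset P$. An expression for $x$ as an element of $W^q$ involves only finitely many elements of $E$. Let $\lambda$ be given by Lemma~\ref{lem:retract} for the extension of $D$ that they generate. Then $\lambda$ takes each product in the expression into the corresponding summand of $W^{q-1}$. This is the conclusion of that lemma if $T_j$ and $T'_j$ both contain $R$, and follows from it and $P$-linearity otherwise. Since $x\in P$, we have $x=\lambda(x)\in W^{q-1}$.
\end{proof}

\begin{proposition} \label{prop:coh}
Suppose $K$ is independent for $G(S)$. Then:
\begin{enumerate}[(a)]
\item Every finite dimensional object of $\cA(G(S))$ is spanned by its invariants.
\item $\rH^i(G(S),K)\cong K_S\otimes_k\rH^i(G(S),k)$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $G$ by $G(S)$, we assume that $S$ is empty.

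(a) Let $V$ be finite dimensional. By Neumann's lemma, it has bases $v_1,v_2,v_3$ (regarded as row vectors) supported in pairwise disjoint finite sets $A_1,A_2,A_3$. Write $v_j=v_im_{ij}$, so that the matrix $m_{ij}$ has entries in $K_{A_i\cup A_j}$. Since $m_{12}=m_{13}m_{32}$, Lemma~\ref{lem:remove} shows that $m_{12}$ has entries in $K_{A_1}\cdot K_{A_2}$. We can thus write $v_2=\sum_\alpha c_\alpha w_\alpha$, where the $c_\alpha\in K_{A_2}$ are linearly independent over $K_\emptyset$, and the $w_\alpha$ are tuples in $V_{A_1}$.

Choose $g\in G(A_2)$ with $gA_1\cap A_1=\emptyset$, and put $T=A_1\cup gA_1$. We have $\sum c_\alpha(w_\alpha-gw_\alpha)=0$. As $T$ is disjoint from $A_2$, the $c_\alpha$ are linearly independent over $K_T$. Lemma~\ref{lem:basic} now gives $w_\alpha=gw_\alpha$. So $w_\alpha$ is supported in $A_1\cap gA_1=\emptyset$, and the basis $v_2$ lies in the span of the invariants.

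(b) We work with $k$-linear representations. Put $F_d=\sum_{|T|\le d}K_T$. For $d\ge1$, we claim that the surjection
\begin{displaymath}
\bigoplus_{|T|=d}\Big(K_T\Big/\sum_{a\in T}K_{T\setminus a}\Big)\to F_d/F_{d-1}
\end{displaymath}
is injective. Suppose $\sum x_T\in F_{d-1}$ with $x_T\in K_T$. Each $x_T$ then lies in $\sum_{a\in T}K_{A\cup(T\setminus a)}$ for some finite $A$ disjoint from $T$. By Lemma~\ref{lem:remove}, it lies in $\sum_{a\in T}K_{T\setminus a}$, as claimed.

So $F_d/F_{d-1}$ is a finite sum of representations $\Ind_{G\{T\}}W$ with $T$ non-empty. Since $\Delta_Tk=0$, Proposition~\ref{prop:adj} shows that their cohomology vanishes in all degrees. By Proposition~\ref{prop:colim}, we get $\rH^i(G,K)=\rH^i(G,F_0)=K_\emptyset\otimes_k\rH^i(G,k)$.
\end{proof}

\subsection{The shift theorem}

In this subsection $G=\fS$. The main case of the following theorem is $E=k$.

\begin{theorem} \label{thm:shift}
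Suppose $K$ is generated by finitely many $\fS$-orbits over an independent $\fS$-stable subfield $E$. Then $K$ is independent for $\fS(B)$, for some finite set $B$.
\end{theorem}

For a subset $X\subset K$ and a complex $\Gamma$, let $X[\Gamma]$ be the field generated by $E(\Gamma)$ and the $x\in X$ with $\supp(x)\in\Gamma$. Call $X$ {\bf $B$-good} if $X[\Gamma]\perp_{X[\Gamma\cap\Gamma']}X[\Gamma']$ for all $B$-cones $\Gamma$ and $\Gamma'$.

\begin{lemma} \label{lem:good}
Let $A$ be finite, let $d\ge-1$, and let $X\subset K$ be $\fS(A)$-stable. Suppose that $X_T$ is finite for all finite $T$, and that $|\supp(x)\setminus A|\le d$ for all $x\in X$. Then $X$ is $B$-good for some finite $B\supset A$.
\end{lemma}

\begin{proof}
Here $X_T$ means $X\cap K_T$. We use induction on $d$. If $d=-1$ then $X$ is empty, and the claim is the independence of $E$. Let $d\ge0$. For a $d$-element set $S$ disjoint from $A$, let $Y^S$ be the finite set of $x\in X$ with $\supp(x)\setminus A=S$.

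Fix one such $S$. By the Hilbert basis theorem, the ideal of polynomial relations among the elements of $Y^S$ over the field $E(X\setminus Y^S)$ is finitely generated. So there is a finite $C\supset A$, disjoint from $S$, such that it is generated by polynomials with coefficients in
\begin{displaymath}
D^S=E_{C\cup S}(X_{C\cup S}\setminus Y^S).
\end{displaymath}
This means that
\begin{equation} \label{eq:block}
D^S(Y^S)\perp_{D^S}E(X\setminus Y^S).
\end{equation}
The group $\fS(C)$ is transitive on the $d$-element sets disjoint from $C$, so \eqref{eq:block} holds for all of them. From now on, $S$ ranges over these sets.

The set $X'=X\setminus\bigcup_SY^S$ consists of the $x\in X$ with $|\supp(x)\setminus C|<d$. By induction, it is $B$-good for some $B\supset C$. We now put back the disjoint sets $Y^S$ one at a time. Goodness passes to directed unions, so it suffices to prove the following: if $Y=Y^S$ and $Z$ is a $B$-good set with $X'\subset Z\subset X\setminus Y$, then $Z\cup Y$ is $B$-good.

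Let $\Gamma,\Gamma'$ be $B$-cones, and put $P=Z[\Gamma]$, $Q=Z[\Gamma']$ and $D=Z[\Gamma\cap\Gamma']$, so that $P\perp_DQ$. The support of an element of $Y$ belongs to a $B$-cone if and only if $S$ does. If $S$ belongs to neither cone there is nothing to prove, so by symmetry assume $S\in\Gamma$. Since $X_{C\cup S}\setminus Y\subset X'$, we have
\begin{displaymath}
D^S\subset P\subset PQ\subset E(X\setminus Y).
\end{displaymath}
By \eqref{eq:block} and the tower property, $P(Y)\perp_PPQ$, and hence $P(Y)\perp_DQ$. This is the required condition if $S\notin\Gamma'$. It also implies $P(Y)\perp_{D(Y)}Q(Y)$, which is the required condition if $S\in\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Let $X$ be a finite union of orbits generating $K$ over $E$. By the lemma with $A=\emptyset$, it is $B$-good for some $B$. For finite $S\supset B$, put $L_S=E_S(X_S)\subset K_S$. Goodness gives $L_S\cap L_T=L_{S\cap T}$. Any $x\in K_S$ lies in $L_T$ for some finite $T\supset S$. Choose $g\in\fS(S)$ with $gT\cap T=S$. Then $x=gx$ lies in $L_T\cap L_{gT}=L_S$. Thus $L_S=K_S$, and so $X[\Gamma]=K(\Gamma)$ for every $B$-cone $\Gamma$.
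\end{proof}

\section{Semilinear representations and $\FIR^{\op}$-modules} \label{s:fir}

\subsection{Definitions and statements} \label{ss:defs}

We return to general $G$ and $K$. The objects of $\FIR$ are the finite subsets of $\Omega$. A morphism $S\to T$ is a formal sum $\sum c_\phi[\phi]$ over embeddings $\phi\colon S\to T$, with $c_\phi\in K_T$. Composition is given by
\begin{displaymath}
(c'[\psi])\circ(c[\phi])=c'\,\psi(c)\,[\psi\phi],
\end{displaymath}
where $\psi(c)$ is computed using any extension of $\psi$ to an element of $G$. By (LS1),
\begin{displaymath}
\Hom_{\cA}(\bJ^T,\bJ^S)=(\bJ^S)_T=\bigoplus_{\phi\colon S\to T}K_Te_\phi.
\end{displaymath}
Thus $S\mapsto\bJ^S$ identifies $\FIR^{\op}$ with a full subcategory of $\cA$.

Let $\FIR_n$ be the full subcategory on sets of size at least $n$, and let $\cB_n$ be the category of additive functors from $\FIR_n^{\op}$ to abelian groups. Let $\bP^S$ be the functor represented by $S$. The subcategory $\cB_n^{\fp}$ consists of the cokernels of maps between finite sums of $\bP^S$'s. Define
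\begin{displaymath}
\Phi_n\colon\cA^{\op}\to\cB_n,\qquad\Phi_n(M)(S)=\Hom_{\cA}(M,\bJ^S).
\end{displaymath}
We put $\cB=\cB_0$ and $\Phi=\Phi_0$. For $\fS$ acting on $k(\xi_1,\xi_2,\ldots)$, these agree with the category and functor in \cite{NS}.

Put $\cQ_n=\cA^{\fgen}/\cA^{\fgen}_{<n}$, and let $|S|\ge n$. By Proposition~\ref{prop:adj}, we have $\Hom(M,\bJ^S)=\Hom_{G(S)}(\Delta_SM,K)$. This functor of $M$ inverts every map whose kernel and cokernel have level $<n$. It follows that $\Hom_{\cQ_n}(M,\bJ^S)=\Hom_{\cA}(M,\bJ^S)$, and that $\Phi_n$ induces a functor on $\cQ_n$.

\begin{theorem} \label{thm:main}
Let $n\ge0$. The functor $\Phi_n$ is a contravariant equivalence from $\cQ_n$ to $\cB_n^{\fp}$ if and only if the following hold for all finite sets $A\subset S$ with $|A|=n$:
\begin{enumerate}[(H1)]
\item Every finite dimensional object of $\cA(G(S))$ is spanned by its invariants.
\item $\rH^i(G(S),K)=0$ for all $i>0$.
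\item The subgroup of $\Aut(S)$ acting trivially on both $A$ and $K_S$ has order invertible in $K$.
\end{enumerate}
In this case, $\bJ^S$ is injective in $\cA$ for $|S|\ge n$, and $\cB_n^{\fp}$ is an artinian abelian category.
\end{theorem}

\subsection{The proof}

We use the following form of Maschke's theorem. Let a finite group $H$ act on a field $F$. The kernel of the action has order invertible in $F$ if and only if $\sum_{h\in H}hc=1$ for some $c\in F$, since the trace of a Galois extension is surjective. In this case the skew group ring $F[H]$ is semisimple: if $\pi$ is an $F$-linear projection onto a submodule, then $\sum_hh\circ c\pi\circ h^{-1}$ is an equivariant one.

\begin{lemma} \label{lem:summand}
Suppose that {\rm (H1)} holds for $S$, and that the kernel of the action of $\Aut(S)$ on $K_S$ has order invertible in $K$. Then $\bI(S,V)$ is a summand of a finite sum of copies of $\bJ^S$, for every $V\in\cT_S$. If the action is faithful, then $K$ is the only simple object of $\cT_S$.
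\end{lemma}

\begin{proof}
Put $W=V^{G(S)}$. By (H1) and Lemma~\ref{lem:basic}, $V=K\otimes_{K_S}W$. The ring $K_S[\Aut(S)]$ is semisimple, so $W$ is a summand of a free module of finite rank. The functor $\bI(S,K\otimes_{K_S}-)$ takes the free module of rank one to $\bJ^S$. If the action is faithful, Galois descent shows that $W$ is spanned by its $\Aut(S)$-invariants.
\end{proof}

\begin{lemma} \label{lem:injective}
If {\rm (H1)--(H3)} hold for $n$, then $\bJ^S$ is injective for $|S|\ge n$.
\end{lemma}

\begin{proof}
Choose $A\subset S$ of size $n$. It suffices to show that $K$ is injective in $\cA(G(A))$: it is then injective in $\cA(G(S))$, and Proposition~\ref{prop:adj} applies. Replacing $G$ by $G(A)$, we may assume $n=0$.

We show that $\Ext^i(M,K)=0$ for all $i>0$ and $M\in\cA^{\fgen}$, by induction on the level $s$. This holds for each $\bJ^T$ by (H2), and hence for $\bI_s(M)$ by Lemma~\ref{lem:summand}. It holds for the kernel and cokernel of $\eta\colon M\to\bI_s(M)$ by induction. If $M'$ is the image of $\eta$, the exact sequence
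\begin{displaymath}
\Ext^i(\bI_s(M),K)\to\Ext^i(M',K)\to\Ext^{i+1}(\coker\eta,K)
\end{displaymath}
gives the vanishing for $M'$, and it follows for $M$. By Baer's criterion, applied to the generators $\bJ^T$, the object $K$ is injective.
\end{proof}

\begin{lemma} \label{lem:embed}
If {\rm (H1)--(H3)} hold for $n$, then every $M\in\cA^{\fgen}$ has a map, with kernel of level $<n$, to a finite sum of objects $\bJ^S$ with $|S|\ge n$.
\end{lemma}

\begin{proof}
We use induction on the level $s$, taking the zero map if $s<n$. Otherwise, consider the map $M\to\bigoplus_S\Ind_{G(S)}\Delta_SM$ given by Proposition~\ref{prop:adj}, where $S$ runs over representatives of size $s$. By (H1), the target is a finite sum of $\bJ^S$'s. Each $\Delta_S$ takes this map to an injection, so its kernel $N$ has level $<s$. By induction, $N$ has a map of the required kind. Extend that map to $M$ by Lemma~\ref{lem:injective}, and take the direct sum of the two targets.
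\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (H1)--(H3). By Lemma~\ref{lem:injective}, $\Phi_n$ is exact. It takes $\bJ^S$ to $\bP^S$ for $|S|\ge n$. By Yoneda's lemma, the map
\begin{displaymath}
\Hom_{\cQ_n}(M,N)\to\Hom_{\cB_n}(\Phi_nN,\Phi_nM)
\end{displaymath}
is therefore bijective when $N$ is a finite sum of such $\bJ^S$. By Lemma~\ref{lem:embed}, every object $N$ of $\cQ_n$ is the kernel of a map between two such sums. So $\Phi_nN$ is finitely presented, and the displayed map is always bijective. A map between finite sums of $\bP^S$'s has the form $\Phi_n(f)$, and its cokernel is $\Phi_n(\ker f)$. Thus $\Phi_n$ is an equivalence onto $\cB_n^{\fp}$. This category is abelian and artinian because $\cQ_n$ is abelian and noetherian.

Conversely, suppose that $\Phi_n$ is an equivalence, and let $A\subset S$ with $|A|=n$. An injection in $\cA^{\fgen}$ is sent to an epimorphism in $\cB_n^{\fp}$. This epimorphism is surjective, since $\cB_n^{\fp}$ is closed under cokernels. By Theorem~\ref{thm:noeth} and Baer's criterion, $\bJ^S$ is injective. Its restriction to $G(S)$ has $K$ as a summand, so $K$ is injective in $\cA(G(S))$. This gives (H2).

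In particular, $K$ is injective for $G(A)$, and hence for $U=G(A)\cap G\{S\}$. Put $H=U/G(S)$. The injection $K\to K\langle H\rangle$ given by $1\mapsto\sum_h[h]$ has a retraction. The image of $[1]$ under it is an element $c\in K_S$ with $\sum_hhc=1$. This gives (H3).

Finally, let $V\in\cA(G(S))$ be finite dimensional and put $M=\Ind_{G(S)}V$. A finite set of non-zero generators for $\Phi_nM$ gives a map $f\colon M\to J=\bigoplus_i\bJ^{T_i}$ with $\Phi_n(f)$ surjective. Thus $\ker f$ has level $<n$, and $\Delta_Sf$ is injective. Since $M$ has level at most $|S|$, Proposition~\ref{prop:adj} gives $|T_i|\le|S|$. By Lemma~\ref{lem:deltaind}, $V$ is a summand of $\Delta_SM$, while $\Delta_SJ$ is a sum of copies of the simple object $K$ of $\cA(G(S))$. So $V$ is also such a sum. This gives (H1).
\end{proof}

\subsection{Applications and examples}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
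Take $n=0$. Condition (H3) is automatic in characteristic~$0$. It also holds if $X\supset\Omega$, as $\Aut(S)$ then acts faithfully on $K_S$. By Example~\ref{ex:perm} and Proposition~\ref{prop:coh}, (H1) holds, and (H2) is equivalent to the vanishing of $\rH^i(G(S),k)$ for $i>0$. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $B$ be as in Theorem~\ref{thm:shift}, let $x\in K$ have support of size $m\ge1$, and let $n\ge\max(|B|,m-1)$. Let $A\subset S$ with $|A|=n$. Since $S$ contains a translate of $B$, the field $K$ is independent for $\fS(S)$. Propositions~\ref{prop:coh} and~\ref{prop:free} give (H1) and (H2). For each $a\in S\setminus A$, some translate of $x$ has support containing $a$ and contained in $A\cup a$. So a permutation of $S$ acting trivially on $A$ and $K_S$ is the identity, which gives (H3). Theorem~\ref{thm:main} now gives (a). We have also verified its conditions for the group $\fS(A)$ with $n=0$, which gives (b).
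\end{proof}

The same proof works when $K$ is finitely generated over any independent subfield.

\begin{corollary} \label{cor:large}
In the setting of Theorem~\ref{thm:B}, let $|S|$ be sufficiently large. Then $\bI(S,K)$ is injective, and it is the only indecomposable injective attached to $S$ by Proposition~\ref{prop:inj}.
\end{corollary}

\begin{proof}
If $|S|>m$ then $\Aut(S)$ acts faithfully on the $m$-element subsets of $S$, and hence on $K_S$. Apply Lemmas~\ref{lem:summand} and~\ref{lem:injective}.
\end{proof}

\begin{corollary}
Let $G$ and $K$ be such that $\Phi$ is a contravariant equivalence from $\cA^{\fgen}$ to $\cB^{\fp}$. Then the indecomposable injectives are the $\bI(S,V)$ with $(S,V)\in\Lambda$. Every $M\in\cA^{\fgen}$ of level $s$ has a resolution $0\to M\to I^0\to\cdots\to I^s\to0$ in which $I^j$ is a finitely generated injective of level at most $s-j$.
\end{corollary}

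\begin{proof}
Each $\bI(S,V)$ is injective by Theorem~\ref{thm:main} and Lemma~\ref{lem:summand}, which gives the first statement. For the second, use induction on $s$. The kernel of $\eta$ embeds in a finitely generated injective $I'$ of level $<s$. Extending this map to $M$ gives an injection $M\to\bI_s(M)\oplus I'$. Its cokernel has level $<s$, so the inductive hypothesis applies to it.
\end{proof}

We end by showing that the qualifications in Theorems~\ref{thm:A} and~\ref{thm:B} are needed.

\begin{example} \label{ex:circle}
Let $G$ be the automorphism group of the circular order on $\Omega=\bQ/\mathbf{Z}$, and let $K=k(\xi_a)_{a\in\Omega}$. The group is $2$-transitive, and its point stabilizers are copies of $\Aut(\bQ,<)$. This gives (LS1) and the special case of (LS2) in the proof of Proposition~\ref{prop:free}, so $G$ has least supports.

Let $M$ be the $k$-span of the indicator functions of the arcs $[a,b)$ with $a\ne b$. It contains the constants. If $\Phi$ were an equivalence then $K$ would be injective, and so $k\to K$ would extend to a $G$-map $M\to K$. This map would send the arc $[a,b)$ to $f(\xi_a,\xi_b)$ for a single rational function $f$. Cutting the circle into two or three arcs gives
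\begin{displaymath}
f(x,y)+f(y,x)=1,\qquad f(x,y)+f(y,z)+f(z,x)=1.
\end{displaymath}
Adding the second identity to its image under $x\leftrightarrow y$, and using the first, gives $3=2$. So the equivalence fails in every characteristic.
\end{example}

\begin{example} \label{ex:rank}
Let $G=\fS$ and $r\ge1$. For $i\ge1$, let $u_i$ and $v_i$ be vectors of $r$ indeterminates, and let $L$ be the field they generate over $k$. Let $K\subset L$ be generated by the dot products $x_{ij}=u_i\cdot v_j$. We claim that $\Phi_n$ is an equivalence exactly when $n\ge r$.

Put $T=\{1,\ldots,r\}$. A generic matrix of rank $r$ is freely parametrized by its first $r$ rows and columns, so $K$ is the rational function field in the $x_{ij}$ with $\min(i,j)\le r$. These variables are permuted by $\fS(T)$. As in the proof of Theorem~\ref{thm:A}, (H1)--(H3) hold for $n\ge r$. We also see that $K_T=k(x_{ij})_{i,j\le r}$.

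Let $V\subset L^r$ be the $K$-span of the $v_j$. By Cramer's rule, $v_1,\ldots,v_r$ is a $K$-basis of $V$. Put $S=\{1,\ldots,r-1\}$, and suppose (H1) holds for $S$. Then there is $w\in V_S$ such that $v_1,\ldots,v_{r-1},w$ is a basis of $V$, and hence of $L^r$. The $2r$ elements
\begin{displaymath}
x_{r1},\ \ldots,\ x_{r,r-1},\ u_r\cdot w,\qquad x_{1r},\ \ldots,\ x_{rr}
\end{displaymath}
generate $L_T$ over $L_S$, since the first $r$ determine $u_r$ and the last $r$ then determine $v_r$. They are therefore algebraically independent over $L_S$. But $u_r\cdot w$ lies in $K_T$, and so in the field generated over $L_S$ by the other $2r-1$ elements. This contradiction shows that (H1) fails for $S$, so $\Phi_n$ is not an equivalence for $n<r$.
\end{example}

\end{document}
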